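\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tot}{Tot}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\str{\mathfrak{str}}
\def\vect{\mathfrak X}
\def\e{\epsilon}
\def\u#1{\underline{#1}}
\def\proof{\noindent {\it Proof.} }
\def\qed{\hfill$\square$\medskip}
\def\intinf{{\textstyle \int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{\it Convention}
\newtheorem{example}[theorem]{\it Example}

\begin{document}

\title{The integral homology of integrated $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
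\maketitle

\section{Introduction}

\subsection{Periods}

Let $L=L_0\oplus L_1\oplus\cdots$ be a real $L_\infty$-algebra of finite type, and let $C^*(L)$ be its Chevalley-Eilenberg algebra.
Following Sullivan \cite{Sul77}, Hinich \cite{Hin97} and Getzler \cite{Get09}, Henriques \cite{Hen08} integrates $L$ to the simplicial manifold
\[
\big(\intinf L\big)_k=Hom_{DGA}\big(C^*(L),\Omega^*(\Delta^k)\big)
\]
of flat $L$-valued connections on simplices.
A cocycle of $L$ determines a closed form on each simplex of $\intinf L$.
Integrating these forms, one assigns to an integral $k$-cycle its {\em period}, an element of the Chevalley-Eilenberg homology $H^{CE}_k(L)$.

If $L$ is a nilpotent algebra over $\Q$ and the forms are polynomial, the period map is an isomorphism in positive degrees.
This is Sullivan's theorem, and it is the reason why $L_\infty$-algebras model rational homotopy types.
It fails for $\intinf L$, whether or not one takes the topology of the spaces $(\intinf L)_k$ into account.
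If one does, the geometric realization is contractible \cite[Section 6]{Hen08}.
If one doesn't, the period map is in general neither injective nor surjective.
For $L=\R$, the homology is $\Lambda^*_\Q\R$.
For $L=\mathfrak{su}(2)$, the periods of $3$-cycles are Chern-Simons invariants, and there are only countably many of those \cite{CS85}.

In fact, very little is known about the homology of the simplicial set $\intinf L$.
When $L$ is a Lie algebra, its unique divisibility in positive degrees is Milnor's conjecture \cite{Mil83}, which is known for solvable Lie algebras and, by Suslin \cite{Sus84}, for general linear algebras in the stable range.
When $L$ is the Lie algebra $\vect(M)$ of vector fields on a closed manifold, $\intinf L$ is Thurston's classifying space for foliated products \cite{Thu74}.
Determining which periods occur is then a form of the realization problem for the characteristic classes of foliations \cite{BH72}, \cite{Hur24}.

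\subsection{Rapid chains}

We show that Sullivan's theorem holds without any assumption of nilpotence or rationality, once chains are allowed to have a rapidly convergent tail.
A {\em rapid chain} is a series
\begin{equation}\label{series}
c+\sum_{i\ge1}\big([x_i]-[y_i]\big),
\end{equation}
where $c$ is a finite integral chain, the simplices $x_i,y_i$ stay in a compact set, and the distance from $x_i$ to $y_i$ is $O(i^{-N})$ for every $N$.
Two series are identified if they take the same values on Lipschitz functions.
Let $\widehat H_*$ be the homology of rapid chains.
Our main result (Theorem \ref{main}) is that the period map
\begin{equation}\label{iso}
\widehat H_k\big(\intinf L\big)\longrightarrow H^{CE}_k(L)
\end{equation}
is an isomorphism for all $k\ge1$. This holds for every $L_\infty$-algebra of finite type, and also for $L=\vect(M)$.

The coefficients in (\ref{series}) are integers, so the real vector space structure on the left of (\ref{iso}) is part of the conclusion.
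The result has a consequence that only involves finite chains (Corollary \ref{finite}):
the period of a cycle vanishes if and only if, as $\eta\to0$, the cycle lies within $\eta$ of the boundary of a chain made of $\eta^{-o(1)}$ simplices from a fixed compact set.

We then compute the rapid homology of the bar complex of any connected Lie group $G$ (Theorem \ref{groups}).
It is obtained by gluing the integral homology of $BG$ to the dual of the continuous cohomology of $G$.
For example, $\widehat H_k(G)=H_{k+1}(BG;\R/\Z)$ if $G$ is compact and $k\ge1$, and $\widehat H_3(SL_2(\C))\cong\C/\Z$.

We do not prove Milnor's conjecture, nor do we realize new characteristic classes on compact foliated manifolds.
Those problems are about finite chains. What we solve, in all degrees, are their analogs for rapid chains.

\subsection{Related work}

The closest earlier results have real coefficients.
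They are van Est's theorem \cite{vE53}, the continuous cohomology of simplicial spaces of Brown and Szczarba \cite{BS89},
and the recent van Est theorems for simplicial manifolds \cite{CdH26} and for diffeomorphism groups \cite{vED26}.
The usual tool for such statements is averaging against smooth measures, which is not available to us: a rapid chain is integral, and is concentrated near very few points.
Finite dimensional models of $\intinf L$ were constructed by Rogers and Wolfson \cite{RW24}; we shall not need them.

The idea of completing free abelian groups so that suitable null sequences become summable, and of expressing this by means of a shift operator, comes from the solid and gaseous modules of Clausen and Scholze \cite{ClS}.
The language of moderate and negligible sequences is Colombeau's \cite{Col84}.
A related phenomenon occurs in the work of Corti\~nas and Thom \cite{CT08}, where stabilizing by an operator ideal makes relative $K$-theory agree with cyclic homology.

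\subsection{The method}

Simplices of size $\e^a$, taken modulo errors of size $\e^b$, behave like the simplices of a nilpotent $L_\infty$-algebra over $\Q$.
Sullivan's theorem applies to that algebra, but its answer involves tensor products over $\Q$.
If one allows chains of $\e^{-o(1)}$ simplices, binary expansions turn these into tensor products over the reals.
This is done in Sections \ref{SLOW} and \ref{SMALL}.
In Section \ref{MAIN}, subdivision and a diagonal argument give the theorem up to errors that decay faster than any power.
Because this is known in all degrees at once, the errors can then be summed.

\section{Rapid chains}\label{RAPID}

By a {\em space}, we mean a subset $Z$ of a Fr\'echet space $E$, where $E$ is a finite product of spaces of smooth sections of vector bundles over compact manifolds with corners.
Finite dimensional $E$ are allowed.
We write $\|\cdot\|_r$ for the $C^r$ norms. Bounded subsets of $E$ are relatively compact.
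A {\em map} of spaces is the restriction of a smooth map defined on an open neighborhood.
The {\em mass} of a chain $c\in\Z[Z]$ is the sum of the absolute values of its coefficients.
A chain $[x]-[y]$ is called a {\em dipole}, and $x-y\in E$ is its {\em length}.

\begin{definition}
A sequence $(c_j)_{j\ge2}$ in $\Z[Z]$ is moderate if the masses grow at most polynomially, and the supports lie in one compact subset of $Z$.
It is negligible if for large $j$ one can write
\[
c_j=\sum_{i=1}^{n_j}\big([x_{ij}]-[y_{ij}]\big),
\]
where $n_j$ grows at most polynomially, all points lie in one compact subset of $Z$, and the set $\{j^N(x_{ij}-y_{ij})\}$ is bounded for each $N$.

Let $A[Z]$ be the group of moderate sequences modulo negligible ones, and let $\sigma$ be the shift $(\sigma c)_j=c_{j+1}$.
The group of rapid chains is
\[
\widehat\Z[Z]:=\ker\big(\sigma-1:A[Z]\to A[Z]\big).
\]
For a simplicial space $X$, we let $\widehat H_*(X)$ be the homology of $\widehat\Z[X_\bullet]$.
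\end{definition}

These groups are functorial by the mean value theorem.
The partial sums of a moderate sequence are moderate, so we have an exact sequence
\begin{equation}\label{ses}
0\to\widehat\Z[Z]\to A[Z]\xrightarrow{\sigma-1}A[Z]\to0.
\end{equation}
For $Z=pt$, it reads $0\to\Z\to\widetilde\Z\to\widetilde\Z\to0$, where $\widetilde\Z$ consists of the integer sequences of polynomial growth modulo those of finite support.
Similarly, let $\widetilde\R$ be the space of real sequences of polynomial growth, modulo the rapidly decreasing ones. Then
\begin{equation}\label{sesR}
0\to\R\to\widetilde\R\xrightarrow{\sigma-1}\widetilde\R\to0
\end{equation}
is exact.

Given a negligible sequence, consider for each $j$ the equivalence relation generated by $x_{ij}\sim y_{ij}$, and call its classes {\em clusters}.
Since $n_j$ grows polynomially, the diameters of the clusters are $O(j^{-N})$ for every $N$ and in every norm.
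The coefficients of $c_j$ add up to zero on each cluster.
In particular, the dipoles can always be chosen with their endpoints in the support of $c_j$.

The next lemma compares our definition to the one in the introduction.

\begin{lemma}
The group $\widehat\Z[Z]$ is the group of functionals given by series (\ref{series}) on the space of functions on $Z$ that are Lipschitz for $\|\cdot\|_0$.
Here, the $x_i,y_i$ lie in a compact set, and $\{i^N(x_i-y_i)\}$ is bounded for each $N$.
\end{lemma}

\proof
A rapid chain defines the functional $f\mapsto\lim f(c_j)$.
Listing the dipoles of the differences $c_{j+1}-c_j$ one after the other expresses it as a series (\ref{series}).
Conversely, the partial sums of such a series form a rapid chain.

If the functional is zero, then $c_j$ has degree zero for large $j$, and its pairing with $1$-Lipschitz functions is uniformly $O(j^{-N})$ for all $N$.
By Kantorovich duality and the integrality of optimal transport between integral measures, $c_j$ is a sum of dipoles with endpoints in its support and with total $C^0$ length $O(j^{-N})$.
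The endpoints are bounded in every $C^r$ norm, so the interpolation inequalities give the same decay in every norm. Thus $(c_j)$ is negligible.
\qed

\begin{convention}\rm
From now on, $L$ is either a non-negatively graded real $L_\infty$-algebra that is finite dimensional in each degree, or the Lie algebra $\vect(M)$ of a closed manifold.
All differential forms are smooth, rather than of class $C^r$ as in \cite{Hen08}.
\end{convention}

Thus $X:=\intinf L$ is the simplicial space
\[
X_k=\{\alpha\in E_k\,|\,F(\alpha)=0\},\qquad E_k:=\bigoplus_i\Omega^{i+1}(\Delta^k;L_i),
\]
where $F(\alpha)=d\alpha-Q(\alpha)$ and $Q(\alpha)=\sum_{p\ge1}\frac1{p!}[\alpha,\ldots,\alpha]$.
Every affine map between simplices acts on $X$ by pullback.

Let $C_*(L)=\bigoplus_{p\ge1}Sym^p(L[1])$ be the reduced Chevalley-Eilenberg chain complex, where $L_i$ is put in degree $i+1$, and tensor products are completed.
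We abbreviate its homology by $H_*$. So $H_0=0$, and $H_k=H_k^{CE}(L)$ for $k\ge1$.
By a theorem of Gelfand and Fuks, the continuous cohomology of $\vect(M)$ is finite dimensional in each degree \cite[Chapter 2]{Fuk86}.
It follows by the closed range theorem that, in both our cases, the differential of $C_*(L)$ has closed image, and $H_k$ is the finite dimensional dual of the continuous cohomology.
We fix a continuous chain map $C_*(L)\to H_*$ inducing the identity on homology.

With the usual sign conventions, Stokes' theorem says that
\begin{equation}\label{I}
I(\alpha):=\int_{\Delta^k}\sum_{p\ge1}\frac{\alpha^p}{p!}\in C_k(L)
\end{equation}
defines a chain map $\Z[X_\bullet]\to C_*(L)$. We let $\per$ be its composite with $C_*(L)\to H_*$.
As a function of $\alpha$, it is a continuous polynomial without constant term. It therefore induces chain maps
\[
\per:A[X_\bullet]\to H_*\otimes\widetilde\R\qquad\text{and}\qquad \per:\widehat\Z[X_\bullet]\to H_*.
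\]

We shall need to know that almost flat connections are close to flat ones.

\begin{lemma}\label{correct}
There is a map $\rho:E_k\to X_k$ with the following property.
If $\alpha$ and $\lambda^{-1}F(\alpha)$ range over bounded sets, for some variable $\lambda>0$, then so does $\lambda^{-1}(\alpha-\rho(\alpha))$.
\end{lemma}

\proof
We use the homotopy lemma of \v Severa and \v Sira\v n \cite[Section 3]{SS15}.
Let $R:\Delta^k\times[0,1]\to\Delta^k$ be the linear homotopy from a vertex to the identity, and write $R^*\alpha=\alpha_t+dt\,h_t$. Note that $\alpha_0=0$.
For a family of forms $\gamma_t$, the $dt$-component of $F(\gamma_t+dt\,h_t)$ vanishes if and only if
\begin{equation}\label{ode}
\dot\gamma_t=dh_t+Q'(\gamma_t)h_t.
\end{equation}
In finite type, this is a triangular system of linear differential equations with parameters in $\Delta^k$: the equation for the $i$-form part of $\gamma_t$ is linear once the parts of lower degree are known.
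For $L=\vect(M)$, it is a linear transport equation, which is solved using the flow of $h_t$.
In both cases there is a unique solution with $\gamma_0=0$, and it stays bounded when $\alpha$ does.
The curvature $F(\gamma_t)$ satisfies a homogeneous linear equation of the same kind, and so it vanishes. We set $\rho(\alpha):=\gamma_1$.

The family $\alpha_t$ satisfies (\ref{ode}) up to the error $\iota_{\partial_t}R^*F(\alpha)$.
Hence $\alpha_t-\gamma_t$ satisfies a linear system of the above kind, with bounded coefficients, with zero initial value, and with that error as inhomogeneous term.
The estimate follows by variation of constants.
\qed

\section{Slow families}\label{SLOW}

In this section, we set up some homological algebra for chains of mass $\e^{-o(1)}$.
Fix a set $P$ of parameters, equipped with a function $\e:P\to(0,\frac12]$.
We shall later apply the results to several different sets $P$.

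Let $S$ be a set over $P$, and $E$ a Fr\'echet space.
A function $f:S\to E$ is {\em slow} if $\e^\delta f$ is bounded for every $\delta>0$.
We write $\cO(S;E)$ for the space of slow functions, and $\cO:=\cO(P;\R)$.
A {\em slow set} is a set $S$ over $P$ whose fibers $S_p$ are finite, with $|S_p|$ a slow function of $p$.
Slow sets form a category $\cS$ with finite products and finite colimits, which are computed fiberwise.

\begin{lemma}\label{bounded}
If $S$ is a slow set, then every $f\in\cO(S;E)$ is the product of an element of $\cO$ and a bounded function.
The functor $\cO(P;-)$ preserves acyclic complexes of nuclear Fr\'echet spaces.
\end{lemma}

\proof
Let $\lambda_r\in\cO$ be the fiberwise maximum of the $r$th seminorm of $f$.
Pick $\kappa_r>0$ such that $\kappa_r\e^{1/r}\lambda_r\le2^{-r}$.
Then $\lambda:=1+\sum_r\kappa_r\lambda_r$ is slow, and $f/\lambda$ is bounded.
The second claim follows, because bounded subsets of nuclear Fr\'echet spaces are relatively compact, and compact sets lift along surjections of Fr\'echet spaces.
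\qed

Let $\Z\langle S\rangle$ be the group of slow integer valued functions on $S\in\cS$.
It is covariant in $S$, by summation over fibers.
We let
\[
\Phi(N):=N\otimes^{\mathbb L}_{\cS}\Z\langle-\rangle
\]
for $N$ a non-negatively graded complex of presheaves of abelian groups on $\cS$.
We compute it with the bar resolution, so that it is strictly functorial. It preserves quasi-isomorphisms and filtered colimits.
For the presheaf $\u E:=\cO(-;E)$, there is a {\em summation map}
\[
\Phi(\u E)\to\cO(P;E),\qquad f\otimes n\mapsto\Big(p\mapsto\sum_{s\in S_p}n(s)f(s)\Big).
\]

Suppose that a presheaf of sets $Y$ takes finite colimits to limits.
It is then a filtered colimit of representable presheaves. So $\Phi(\Z[Y])$ has homology only in degree zero, where it is given by
\begin{equation}\label{flat}
\Z\langle Y\rangle:=\operatorname*{colim}_{S\to Y}\Z\langle S\rangle.
\end{equation}
We call such presheaves {\em flat}.
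For a slow set $T$, let $\u\Z^T$ and $\u\R^T$ be the presheaves that send $S$ to the slow integer valued and real valued functions on $T\times_PS$. They are flat.

\begin{lemma}\label{lattice}
For slow sets $T_1,\ldots,T_p$, the summation map
\[
\Phi\big(\u\Z^{T_1}\otimes\cdots\otimes\u\Z^{T_p}\big)\to\Z\langle T_1\times_P\cdots\times_PT_p\rangle
\]
is a rational quasi-isomorphism.
\end{lemma}

\proof
Let $T=\coprod T_i$ and $N=\u\Z^T$, and let $BN$ be the nerve of $N$.
By (\ref{flat}), $\Phi(\Z[BN])$ is computed by the complex $\Z\langle BN\rangle$ of families of chains in the bar complexes of the fibers $\Z^t$, $t=|T_x|$, $x\in P$, whose masses and entries are slow.

The bar complex of $\Z^t$ is homotopy equivalent to $\Lambda^*\Z^t$ with polynomial bounds that don't depend on $t$ (compare \cite{Mey06}).
Indeed, the cubical chain complex of $\R^t$ is a free resolution of $\Z$.
Moving one coordinate at a time gives a contraction of it, which sends a cube based at $x\in\Z^t$ to a sum of at most $|x|_1$ cubes, based at points of norm at most $|x|_1$.
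The standard contraction of the bar resolution sends generators to generators.
The comparison maps and the homotopies are defined recursively from these two contractions.
So, in degree $k$, they increase masses and entries by an amount bounded by a polynomial in the $\ell^1$ norms of the entries, and that polynomial only depends on $k$.

It follows that $H_k(\Z\langle BN\rangle)$ is the group $\Lambda^k_{slow}$ of slow families of elements of the groups $\Lambda^k\Z^t$.
The chain map $[x_1|\cdots|x_k]\mapsto x_1\wedge\cdots\wedge x_k$ induces $\pm k!$ times this identification.
So the composite
\[
\Phi(\Q[BN])\to\bigoplus_k\Phi(\Lambda^kN\otimes\Q)[k]\to\bigoplus_k(\Lambda^k_{slow}\otimes\Q)[k]
\]
is a quasi-isomorphism.
So is the first map, by the computation of the rational homology of abelian groups.
Hence $\Phi(\Lambda^pN)\to\Lambda^p_{slow}$ is a rational quasi-isomorphism, and the map in the statement is a direct summand of it.
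\qed

We now use binary expansions to resolve the real numbers by lattices.
For $J\ge1$ and $x=(x_0,\ldots,x_{J-1})\in\R^J$, let
\[
v(x):=\sum_i2^{-i}x_i,\qquad(\beta x)_i:=x_i-2x_{i-1}\quad(x_{-1}:=0).
\]
The operator $\beta$ is invertible over $\Z$, with $(\beta^{-1}x)_i=2^iv(x)-\sum_{l>i}2^{i-l}x_l$. Thus
\begin{equation}\label{carry}
v(\beta x)=2^{1-J}x_{J-1},\qquad|\beta^{-1}x|_1\le2^J|v(x)|+|x|_1.
\end{equation}
Every real number $y$ is within $2^{1-J}$ of $v(x)$, for some $x\in\Z^J$ with $|x|_1\le|y|+J$.

Let $0<a<b$, and put $c:=b-a$. Let $E^{a,b}$ be the two term complex of presheaves
\[
E^{a,b}:=\e^a\u E\oplus\e^b\u E\,u,\qquad \deg u=1,\quad\partial u=1.
\]
It is a resolution of $\e^a\u E/\e^b\u E$. We also consider the Koszul complexes
\[
K_p^{a,b}(E):=\bigoplus_i\e^{pa+ic}\cO(P;E)\otimes\Lambda^i(u_1,\ldots,u_p),\qquad\partial u_l=1.
\]
Recall that $\vect(M)$ is isomorphic to the space $s$ of rapidly decreasing sequences, as one sees by expanding in eigenvectors of a Laplacian.

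\begin{proposition}\label{tensor}
Suppose that each of $E_1,\ldots,E_p$ is finite dimensional or isomorphic to $s$. Then the summation map
\[
\Phi\big(E_1^{a,b}\otimes_\Q\cdots\otimes_\Q E_p^{a,b}\big)\to K^{a,b}_p\big(E_1\widehat\otimes\cdots\widehat\otimes E_p\big)
\]
is a quasi-isomorphism.
\end{proposition}

\proof
Dividing each factor by $\e^a$, we may replace $(a,b)$ by $(0,c)$.
We first prove the statement with $\u\R^{T_i}$ in place of $\u E_i$, for slow sets $T_i$, and with $\cO(T_1\times_P\cdots\times_PT_p;\R)$ in place of $\cO(P;E_1\widehat\otimes\cdots\widehat\otimes E_p)$.
This includes the finite dimensional case.

Let $J:=\lceil c\log_2(1/\e)\rceil$, and let $[J]$ be the slow set with fibers $\{0,\ldots,J-1\}$.
Let $B^T_\Z$ and $B^T_\R$ be the two term complexes given by $\beta$ acting on $\u\Z^{T\times[J]}$ and on $\u\R^{T\times[J]}$.
By the first formula in (\ref{carry}), $v$ extends to chain maps
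\begin{equation}\label{res}
B^T_\Z\to\big(\e^c\u\R^T\to\u\R^T\big),\qquad B^T_\R\to\big(\e^c\u\R^T\to\u\R^T\big).
\end{equation}
All the differentials here are injective.
The maps (\ref{res}) are surjective on $H_0$ by binary expansion, and injective on $H_0$ by the second formula in (\ref{carry}).
So they are quasi-isomorphisms.

By (\ref{res}) and Lemma \ref{lattice}, the source of our map is rationally quasi-isomorphic to the total complex of a $p$-dimensional cube.
Each vertex of the cube is $\Z\langle\prod_i(T_i\times[J])\rangle$, and the edges in the $i$th direction are given by $\beta$ acting on the $i$th factor.
Evaluating (\ref{res}) on the product of the other factors, we may replace the first direction of the cube by $\e^c\u\R^{T_1}\to\u\R^{T_1}$.
The coefficients are then real, and the second map in (\ref{res}) lets us replace the other directions, one at a time.
The result is the target of our map.
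So our map is a rational quasi-isomorphism between complexes of $\Q$-vector spaces, and hence a quasi-isomorphism.

To treat $s$, consider the subpresheaves $\u\R^{[N]}\subset\u s$, where $N$ ranges over the directed set of slow positive integer valued functions on $P$. We claim that
\[
\u s/\e^c\u s=\operatorname*{colim}_N\,\u\R^{[N]}/\e^c\u\R^{[N]}.
\]
Injectivity is clear.
By Lemma \ref{bounded}, the coordinates of a section $f$ of $\u s$ satisfy $|f_n|\le\lambda\theta_n$, with $\lambda$ slow and $\theta$ a rapidly decreasing sequence.
Let $N$ be the least positive integer such that $\theta_n\le\e^{2c}$ for all $n\ge N$. It is slow, and $|f_n|\le\e^c\lambda\sqrt{\theta_n}$ for $n\ge N$.
So $f$ agrees with its truncation modulo $\e^c\u s$, which proves the claim.
The same argument applies to $E=E_1\widehat\otimes\cdots\widehat\otimes E_p$, which is a space of rapidly decreasing multi-sequences.
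Since $K_p^{0,c}(E)$ is an iterated extension of shifted copies of $\e^c\cO(P;E)\to\cO(P;E)$, our map is, up to quasi-isomorphism, a filtered colimit of maps that we have already treated.
\qed

\section{Small simplices}\label{SMALL}

In this section and in the next one, chains on $X$ are {\em reduced}: we divide by the subcomplex spanned by the base points $0\in X_k$, which is a direct summand.

For $0<a\le b$, let $Y^{a,b}$ be the simplicial presheaf on $\cS$ given by
\[
Y_k^{a,b}(S):=\big\{\alpha\in\e^a\cO(S;E_k)/\e^b\cO(S;E_k)\,\big|\,F(\alpha)\equiv0\text{ modulo }\e^b\cdot\text{slow}\big\}.
\]
By Lemma \ref{correct}, each of its elements is represented by a map $S\to X_k$.

\begin{lemma}\label{concrete}
The presheaf $Y^{a,b}_k$ is flat.
The group $\Z\langle Y_k^{a,b}\rangle$ consists of the families, indexed by $P$, of chains on $X_k$ with slow mass and with simplices of size $\e^a\cdot$slow,
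modulo the sums of slowly many dipoles between such simplices, of length $\e^b\cdot$slow.
\end{lemma}

\proof
Finite coproducts clearly go to products.
Let $T$ be the coequalizer of $S'\rightrightarrows S$, and let $\alpha\in Y_k^{a,b}(S)$ have the same two pullbacks to $S'$.
Two points of $S_p$ with the same image in $T$ are joined by at most $|S_p|$ elements of $S'_p$.
The values of $\alpha$ at these points therefore differ by $\e^b\cdot$slow, uniformly.
So $\alpha$ descends to $T$, by restriction along any section $T\to S$, and the descent is unique.

The colimit (\ref{flat}) maps onto the group in the statement.
Suppose that an element maps to a sum of dipoles.
Push it forward to the slow set of all the simplices involved, and then to the quotient of that set by the endpoints of the dipoles. There, it is zero.
\qed

Consider the presheaf of $L_\infty$-algebras over $\Q$
\[
\n^{a,b}:=\bigoplus_i\e^a\u{L_i}/\e^b\u{L_i}.
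\]
It is nilpotent: any composite of brackets with at least $b/a$ inputs vanishes.
For such an algebra $\n$, let $MC_\bullet(\n)$ be the simplicial set of flat $\n$-valued polynomial forms with rational coefficients,
and let $C_*^\Q(\n)$ be the reduced Chevalley-Eilenberg complex, formed with algebraic tensor products over $\Q$.

\begin{lemma}[Sullivan]\label{sullivan}
Formula (\ref{I}) gives a quasi-isomorphism $\Z[MC_\bullet(\n)]\to C^\Q_*(\n)$.
\end{lemma}

\proof
The algebra $\n$ is the filtered union of its finitely generated subalgebras, which are finite dimensional. So we may assume that $\n$ is finite dimensional.
Then $C^*(\n)$ is a Sullivan algebra of finite type, with spatial realization $MC_\bullet(\n)$.
By \cite[Section 8]{Sul77}, \cite[Section 10]{BG76}, that realization is a nilpotent rational space, and integration identifies $H^*(C^*(\n))$ with its rational cohomology.
The reduced integral homology of a nilpotent rational space is a $\Q$-vector space, so the lemma follows by duality.
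\qed

\begin{lemma}\label{compare}
The inclusion $MC_\bullet(\n^{a,b}(S))\to Y^{a,b}(S)$ is a weak equivalence.
\end{lemma}

\proof
Both sides are a point if $b=a$. So it is enough to pass from $b_0$ to $b$, where $a\le b_0<b\le b_0+a$.
Let $\mathcal W$ be the simplicial cochain complex
\[
\mathcal W:=\bigoplus_{q,i}\e^{b_0}\cO\big(S;\Omega^q(\Delta^\bullet;L_i)\big)\big/\e^b\cO\big(S;\Omega^q(\Delta^\bullet;L_i)\big),
\]
graded by $q-i$, with differential $D$ the linear part of $F$.
Let $\mathcal W_{pol}\subset\mathcal W$ be its polynomial analog.
The homotopy operator of the Poincar\'e lemma is continuous and preserves rational polynomial forms.
So, in each simplicial degree, the two complexes have the same cohomology, and it vanishes in positive degrees.

If $\alpha$ represents a simplex of $Y^{a,b_0}(S)$, then $F(\alpha)$ is a $2$-cocycle of $\mathcal W$ by the Bianchi identity, and $F(\alpha+\gamma)\equiv F(\alpha)+D\gamma$ for $\gamma\in\mathcal W^1$.
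Thus $Y^{a,b}(S)\to Y^{a,b_0}(S)$ is surjective, and is a principal bundle for the simplicial group of cocycles $Z^1\mathcal W$.
The same holds on the polynomial side, with group $Z^1\mathcal W_{pol}$.

It remains to compare these two groups. Their quotient is $Z^1\mathcal U$, where $\mathcal U:=\mathcal W/\mathcal W_{pol}$ is acyclic.
Each $\mathcal U^i$ is a module over the simplicial ring of polynomial functions on $\Delta^\bullet$.
That ring has $\pi_0=0$, so $\mathcal U^i$ is contractible.
The exact sequences $0\to Z^{i-1}\mathcal U\to\mathcal U^{i-1}\to Z^i\mathcal U\to0$ then give $\pi_0Z^i\mathcal U=0$ and $\pi_kZ^i\mathcal U=\pi_{k-1}Z^{i-1}\mathcal U$ for all $i$.
Hence $Z^1\mathcal U$ is contractible.
\qed

We can now compare small chains with their periods. Let $D^{a,b}$ be the complex
\[
D^{a,b}_k:=\Z\langle Y^{a,b}_k\rangle\oplus\big(H_{k+1}\otimes\e^a\cO/\e^b\cO\big),\qquad\partial(z,y):=(\partial z,\per z).
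\]
There are evident maps $D^{a,b'}\to D^{a',b}$ for $a'\le a<b\le b'$.
Let us call a system of groups $N^{a,b}$ with such maps {\em null} if for every $a$ there is an $a'\in(0,a]$ with the following property:
for every $b>a$, there is a $b'\ge b$ such that $N^{a,b'}\to N^{a',b}$ is zero.
We require $a'$ and $b'$ to be independent of $P$.
Null systems are closed under subobjects and quotients. Composing two transition maps shows that they are also closed under extensions.

\begin{proposition}\label{local}
For every $k$, the system $H_k(D^{a,b})$ is null.
\end{proposition}

\proof
The complex $\tilde\n:=\bigoplus_iL_i^{a,b}$ is a presheaf of $L_\infty$-algebras, where we set $u^2=0$, and its projection to $\n=\n^{a,b}$ is a quasi-isomorphism.
Together with Lemmas \ref{sullivan} and \ref{compare}, this gives quasi-isomorphisms of presheaves
\[
\Z[Y^{a,b}]\leftarrow\Z[MC_\bullet(\n)]\to C_*^\Q(\n)\leftarrow C_*^\Q(\tilde\n).
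\]
They are natural in $(a,b)$, and compatible with the maps from the four terms to $\e^a\u{C_*(L)}/\e^b\u{C_*(L)}$.
Apply $\Phi$. By Lemma \ref{concrete}, the first term becomes $\Z\langle Y^{a,b}\rangle$ up to quasi-isomorphism. By summation, all four terms map to
\[
G^{a,b}:=\e^a\cO(P;C_*(L))/\e^b\cO(P;C_*(L)).
\]
The projection $G^{a,b}\to H_*\otimes\e^a\cO/\e^b\cO$ is a quasi-isomorphism by Lemma \ref{bounded}.
So we must show that the cone of $\Phi(C_*^\Q(\tilde\n))\to G^{a,b}$ has null homology.

Filter both sides by the number $p$ of tensor factors, and then by the degree in $L$.
These filtrations are finite in each total degree.
By Proposition \ref{tensor}, the graded pieces of our map are equivalent to direct summands of finite sums of shifts of maps
\begin{equation}\label{piece}
K_p^{a,b}(E)\to\e^a\cO(P;E)/\e^b\cO(P;E).
\end{equation}
Let $U$ be the span of the differences $u_l-u_1$. Then
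\[
H_i\big(K^{a,b}_p(E)\big)=\big(\e^{pa+ic}\cO(P;E)/\e^{pa+(i+1)c}\cO(P;E)\big)\otimes\Lambda^iU,\qquad c=b-a.
\]
For $i\ge1$, this system is null: take $a'=a$ and $b'=2b$.
The kernel of (\ref{piece}) on $H_0$ is null: take $a'=a$ and $b'=b+pa$.
Its cokernel is null too: take $a'=a/p$ and $b'=b$.
The homology of the cone is obtained from these systems by taking subquotients and finitely many extensions.
\qed

\section{The rapid homology of $\intinf L$}\label{MAIN}

We now take $\e=1/j$. Our parameter sets will be sets over $\{2,3,\ldots\}$.

\begin{proposition}\label{asymptotic}
The period map $H_k(A[X_\bullet])\to H_k\otimes\widetilde\R$ is an isomorphism for all $k\ge1$.
\end{proposition}

\proof
We shall twice use the following diagonal argument.
Suppose that $d$ is fixed, and that for each $b$ we have a sequence of chains of mass $j^d\cdot$slow which solves some equation up to $j^d\cdot$slow dipoles of length $j^{-b}\cdot$slow.
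Suppose also that all the simplices involved tend to zero as $j\to\infty$.
Then for each $m$, there is a $j_m$ such that for $j\ge j_m$, the solution with $b=m+1$ has the following properties.
Its mass and its number of dipoles are at most $j^{d+1}$, its simplices satisfy $\|\cdot\|_m\le1$, and the lengths of its dipoles satisfy $\|\cdot\|_m\le j^{-m}$.
We may take the $j_m$ increasing.
Using that solution for $j_m\le j<j_{m+1}$ produces a moderate sequence that solves the equation up to a negligible error.

We first prove surjectivity. Let $y_j\in H_k$ be $O(j^{d-1})$, with $d$ a positive integer.
Then $(0,j^{-d}y_j)$ is a cycle in $D_{k-1}^{1,b'}$ for all $b'$.
By Proposition \ref{local}, there is for each $b$ a cycle in $\Z\langle Y_k^{a',b}\rangle$ whose period is $j^{-d}y_j$ modulo $\e^b\cO$.
Multiply it by the integer $j^d$, and apply the diagonal argument, choosing $j_m$ so that the error in the period is also at most $j^{-m}$.
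This gives a cycle in $A[X_k]$ with period $(y_j)$.

We now prove injectivity. Let $(z_j)$ be a moderate sequence of $k$-chains, with $(\partial z_j)$ negligible and $\per z_j$ rapidly decreasing.

{\it Subdivision.}
After $O(\log j)$ barycentric subdivisions, $\Delta^k$ is cut into polynomially many simplices of diameter at most $1/j$.
The iterated subdivision operator, and its homotopy to the identity, are signed sums of polynomially many pullbacks along affine maps of simplices.
So they preserve moderate and negligible sequences.
The forms in $E_k$ have positive degree, so their pullbacks to simplices of diameter $1/j$ are $O(1/j)$ in every norm.
We may therefore assume that all the simplices of $z_j$, and all the endpoints of the dipoles of $\partial z_j$, are $O(\e)$.
Fix $d$ such that the mass of $z_j$ is $O(j^d)$.

{\it A finite complex.}
Consider the base points, the simplices of $z_j$, the endpoints of the dipoles of $\partial z_j$, and all their iterated faces.
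Identify the two endpoints of each dipole, and identify their corresponding faces.
The result is a finite pointed semi-simplicial set $\Gamma_j$ of dimension $k$, in which $z_j$ is an actual cycle.
Pick a representative $f(\tau)\in X$ of each simplex $\tau$ of $\Gamma_j$, with base points represented by $0$.
We have made polynomially many identifications. So $f$ commutes with the face maps up to errors that are uniformly $O(j^{-N})$, for every $N$ and in every norm.

{\it Recording the periods.}
Let $b>1$ be given.
By Proposition \ref{local}, we can choose first $1=a_{-1}\ge a_0\ge\cdots\ge a_k>0$, and then $b=b_k\le\cdots\le b_0\le b_{-1}$, so that
\begin{equation}\label{zero}
H_q\big(D^{a_{q-1},b_{q-1}}\big)\to H_q\big(D^{a_q,b_q}\big)
\end{equation}
vanishes for $0\le q\le k$ and for every parameter set.
Let $J:=\lceil(b_{-1}-1)\log_2j\rceil$.
Pick a basis of $H_q$, and let $B_q$ be a direct sum of copies of $\Z^J$, one for each basis element.
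The operators in (\ref{carry}) give maps $v:B_q\to H_q$ and $\beta:B_q\to B_q$.
For each $q$-simplex $\tau$ of $\Gamma_j$ other than the base point, choose $g(\tau)\in B_q$ of mass $O(J)$ with
\[
v(g(\tau))=\e^{-1}\per f(\tau)+O(2^{-J}),
\]
and extend $g$ linearly. Define a complex of free abelian groups in degrees $0\le q\le k$ by
\[
\begin{gathered}
W_q:=\Z[\Gamma_{j,q}]\oplus B_{q+1}\oplus B_q,\\
\partial(c,x,x'):=\big(\partial c,\ g(c)+\beta x',\ -\beta^{-1}g(\partial c)\big).
\end{gathered}
\]
One has $\partial^2=0$.
Since $\per\circ\,\partial=0$ and $f$ almost commutes with the faces, we have $v(g(\partial\tau))=O(2^{-J})$.
So by (\ref{carry}), the boundary of each basis element of $W$ has mass $O(J)$, uniformly.

The element
\[
\zeta_j:=\big(z_j,\,0,\,-\beta^{-1}g(z_j)\big)\in W_k
\]
is a cycle.
Because $\per z_j$ is rapidly decreasing, $v(g(z_j))=O(j^d2^{-J})$. By (\ref{carry}) again, the mass of $\zeta_j$ is $O(j^dJ)$.

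{\it The nullhomotopy.}
Let $P_q$ be the set of pairs consisting of an integer $j$ and a basis element $e$ of the corresponding group $W_q$.
The formula
\[
\phi(c,x,x'):=\big(f(c),\,\e v(x)\big),
\]
applied to basis elements, defines an element of $D_q^{1,b_{-1}}$ with parameter set $P_q$.
It satisfies $\partial\phi(e)=\phi(\partial e)$ in $D^{1,b_{-1}}_{q-1}$, by the choice of $g$ and the first formula in (\ref{carry}).

We construct by induction on $q$ elements $h\in D_{q+1}^{a_q,b_q}$, with parameter set $P_q$, such that
\begin{equation}\label{htpy}
\partial h(e)=\phi(e)-h(\partial e).
\end{equation}
At each step, we pick actual chains and vectors representing the $h(e)$, and extend them linearly.
Since $\partial e$ has slow mass, the right hand side of (\ref{htpy}) is an element of $D_q^{a_{q-1},b_{q-1}}$ with parameter set $P_q$.
For the same reason, we may apply the previous case of (\ref{htpy}) to $\partial e$, and so that element is a cycle.
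The vanishing of (\ref{zero}) then provides $h$.

Let $w_j$ be the first component of $h(\zeta_j)$.
Its mass is $j^d\cdot$slow, and its simplices have size $\e^{a_k}\cdot$slow.
By (\ref{htpy}) and $\partial\zeta_j=0$, the chain $\partial w_j-z_j$ is a sum of $j^d\cdot$slow dipoles of length $\e^b\cdot$slow.
The exponent $d$ does not depend on $b$. So the diagonal argument shows that $(z_j)$ is a boundary in $A[X_\bullet]$.
\qed

\begin{theorem}\label{main}
Let $L$ be a non-negatively graded real $L_\infty$-algebra of finite type, or the Lie algebra of vector fields on a closed manifold.
Then for all $k\ge1$, the period map
\[
\per:\widehat H_k\big(\intinf L\big)\longrightarrow H_k^{CE}(L)
\]
is an isomorphism.
\end{theorem}

\proof
The period map commutes with $\sigma$.
By Proposition \ref{asymptotic} and (\ref{sesR}), the operator $\sigma-1$ is surjective on $H_{k+1}(A[X_\bullet])$, and its kernel on $H_k(A[X_\bullet])$ is $H_k$.
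The long exact sequence of (\ref{ses}) then identifies $\widehat H_k(X)$ with $H_k$.
\qed

\begin{corollary}\label{finite}
A finite integral $k$-cycle $z$ of $\intinf L$, $k\ge1$, has period zero if and only if there is a moderate sequence of finite chains $w_j$ such that $(\partial w_j-z)$ is negligible.
\end{corollary}

\proof
Apply Proposition \ref{asymptotic} to the constant sequence $z$.
\qed

\section{Lie groups}\label{GROUPS}

Let $G$ be a connected Lie group, with Lie algebra $\g$ and maximal compact subgroup $K$.
We view manifolds as spaces by embedding them in Euclidean space, and write $\widehat H_*(G)$ for the rapid homology of the nerve $G^\bullet$.
Let $H^*_c(G)$ be the continuous real cohomology of $G$. Chains are no longer assumed to be reduced.

\begin{theorem}\label{groups}
There is a long exact sequence
\[
\ldots\to H_{k+1}(BG;\R)\to\widehat H_k(G)\to H_k(BG;\Z)\oplus H_c^k(G)^*\to H_k(BG;\R)\to\ldots
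\]
whose last map is the difference of the change of coefficients and of the transpose of the characteristic homomorphism $H^k(BG;\R)\to H_c^k(G)$.
\end{theorem}

For a manifold $U$, let $S_qU$ be the space of smooth maps $\Delta^q\to U$.

\begin{lemma}\label{MV}
For any space $Z$, the homology of $A[Z\times S_\bullet U]$ is invariant under smooth homotopies in $U$, and has Mayer-Vietoris sequences.
If $U$ has a finite good cover, then $A[Z]\otimes\Z[S_\bullet U]\to A[Z\times S_\bullet U]$ is a quasi-isomorphism.
\end{lemma}

\proof
The prism operator of a homotopy is a finite signed sum of maps of spaces, which gives the first claim.

Let $U=U_1\cup U_2$ be an open cover.
A negligible sequence can be written using only points of its support, so $A[Z\times S_qU']$ is a subgroup of $A[Z\times S_qU]$ for every open $U'\subset U$.
Suppose that sequences $c^1,c^2$, coming from $U_1,U_2$, have negligible difference.
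Every cluster on which $c_j^1$ has non-zero total coefficient meets both supports.
Moving that coefficient to one point of the cluster in the support of $c_j^1$ gives an equivalent sequence, which for large $j$ is supported in a compact subset of $Z\times S_q(U_1\cap U_2)$.
So the subgroups for $U_1$ and $U_2$ intersect in the one for $U_1\cap U_2$.
By compactness, a fixed number of subdivisions takes any given moderate sequence into their sum.
The usual proof of the Mayer-Vietoris theorem now applies.

The last claim holds for $U=pt$, and follows in general by induction on the size of the cover.
\qed

\noindent{\it Proof of Theorem \ref{groups}.}
Let $V$ be an $N$-connected closed manifold with a free action of $K$, for example a Stiefel manifold.
Then $M:=G\times_KV$ is an $N$-connected principal $G$-bundle over the closed manifold $B:=V/K$.
For $U\subset B$ open, let
\[
T(U):=\Tot A\big[G^p\times S_q(M|_U)\big]
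\]
be the total complex of the bar construction of the action. We have a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
T(U)&\longrightarrow&Hom_\R\big(\Omega^*(M|_U)^G,\widetilde\R\big)\\[2pt]
\downarrow&&\downarrow\\[2pt]
A[S_\bullet U]&\longrightarrow&Hom_\R\big(\Omega^*(U),\widetilde\R\big),
\end{array}
\end{equation}
in which the horizontal maps are given by integration, the vertical maps are induced by the projection, and the maps out of $T(U)$ vanish for $p>0$.

We claim that (\ref{square}) is a homotopy pullback for $U=B$.
All four corners have Mayer-Vietoris sequences, by Lemma \ref{MV} on the left, and by partitions of unity on the right.
Using a finite good cover and homotopy invariance, we are reduced to the case of the trivial bundle over a point.
Let $X=\intinf\g$. Then $S_qG=G\times X_q$ \cite[Example 5.5]{Hen08}, and the extra degeneracy in the direction of $p$ shows that $T(pt)\to A[X_\bullet]$ is a quasi-isomorphism.
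The claim is now Proposition \ref{asymptotic} for $L=\g$.

The operator $\sigma-1$ is surjective on each corner of (\ref{square}), so its kernels also form a homotopy pullback. We identify their homology in degrees less than $N$.
By Lemma \ref{MV}, the map $T(B)\to A[G^\bullet]$ is an isomorphism on homology in degrees at most $N$, so the top left corner gives $\widehat H_*(G)$.
By the same lemma, $A[S_\bullet B]$ is quasi-isomorphic to $\widetilde\Z\otimes\Z[S_\bullet B]$, so the bottom left corner gives $H_*(B;\Z)=H_*(BG;\Z)$.
The bottom right corner gives $H_*(BG;\R)$.
Finally, van Est's theorem \cite{vE53} identifies the cohomology of $\Omega^*(M)^G$ with $H_c^*(G)$ in this range.

The desired sequence is the Mayer-Vietoris sequence of this homotopy pullback.
It is compatible with enlarging the Stiefel manifold $V$, so it exists in all degrees.
\qed

\begin{corollary}\label{milnor}
For every $m\ge1$, one has $\widehat H_*(G;\Z/m)=H_*(BG;\Z/m)$.
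If $G$ is compact and $k\ge1$, then $\widehat H_k(G)=H_{k+1}(BG;\R/\Z)$.
\end{corollary}

\proof
The two right corners of the above homotopy pullback are complexes of real vector spaces, so they vanish after derived tensor product with $\Z/m$.
If $G$ is compact, then $H_c^k(G)=0$ for $k\ge1$. In positive degrees, the pullback is then the homotopy fiber of the map from the integral to the real chains of $BG$.
\qed

Thus Milnor's conjecture for $G$ is equivalent to the statement that the inclusion of finite chains into rapid chains is an isomorphism on homology with finite coefficients.

\section{The string Lie 2-algebra, and foliations}

\begin{example}\rm
Let $G$ be compact, simple and simply connected. Then
\[
\widehat H_3\big(\intinf\g\big)=\R,\qquad\widehat H_1(G)=\widehat H_2(G)=0,\qquad\widehat H_3(G)=\R/\Z.
\]
The isomorphisms in degree three are given by the Chern-Simons invariant.
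That invariant is rigid under deformations of finite cycles, and takes countably many values on them.
On rapid cycles it takes every value, and it is the only obstruction to bounding.
The circle $\widehat H_3(G)$ agrees with the second simplicial homotopy group of the string 2-group computed in \cite[Section 8]{Hen08}: both are the quotient of $\R$ by the periods of $\pi_3(G)$.

The Chevalley-Eilenberg algebra of the string Lie 2-algebra $\str(\g)$ is obtained from that of $\g$ by killing the Cartan $3$-form.
So $\widehat H_k(\intinf\str(\g))$ vanishes for $1\le k\le3$.
For $\g=\mathfrak{su}(2)$, it vanishes for all $k\ge1$: every cycle of positive degree in $\intinf\str(\mathfrak{su}(2))$ bounds a rapid integral chain.
\end{example}

\begin{example}\rm
For $G=SL_2(\C)$, the continuous cohomology in positive degrees is spanned by the hyperbolic volume class. Theorem \ref{groups} gives
\[
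0\to\R/\Z\to\widehat H_3\big(SL_2(\C)\big)\to\R\to0.
\]
The sequence splits since $\R/\Z$ is divisible, so this group is isomorphic to $\C/\Z$.
For finite chains, the injectivity of the corresponding map to $\C/\Z$, given by volume and Chern-Simons invariant, is a well known conjecture; see \cite{Neu04} for that map.
\end{example}

\begin{example}\rm
A $k$-simplex of $\intinf\vect(M)$ is a smooth foliation of $\Delta^k\times M$, of codimension $n=\dim M$, which is transverse to the fibers of the projection to $\Delta^k$.
By Theorem \ref{main}, the Gelfand-Fuks numbers classify rapid cycles of such foliations up to homology, and they take all real values independently.
The continuous cohomology of $\vect(M)$ vanishes in degrees $1\le k\le n$, and that of $\vect(S^1)$ is freely generated by two classes, of degrees $2$ and $3$ \cite[Chapter 2]{Fuk86}. Hence
\[
\widehat H_k\big(\intinf\vect(M)\big)=0\quad\text{for }1\le k\le n,\qquad\widehat H_k\big(\intinf\vect(S^1)\big)=\R\quad\text{for all }k\ge2.
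\]
\end{example}

\begin{thebibliography}{CdH26}

\bibitem[BG76]{BG76} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, {\em On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 8 (1976), no. 179.

\bibitem[BH72]{BH72} R.~Bott and A.~Haefliger, {\em On characteristic classes of $\Gamma$-foliations}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem[BS89]{BS89} E.~H. Brown and R.~H. Szczarba, {\em Continuous cohomology and real homotopy type}, Trans. Amer. Math. Soc. 311 (1989).

\bibitem[CdH26]{CdH26} A.~Cabrera and M.~del Hoyo, {\em Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.

\bibitem[CS85]{CS85} J.~Cheeger and J.~Simons, {\em Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985.

\bibitem[ClS]{ClS} D.~Clausen and P.~Scholze, {\em Analytic stacks}, lecture course, IH\'ES and Bonn, 2023--2024.

\bibitem[Col84]{Col84} J.-F. Colombeau, {\em New generalized functions and multiplication of distributions}, North-Holland, 1984.

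\bibitem[CT08]{CT08} G.~Corti\~nas and A.~Thom, {\em Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. 218 (2008).

\bibitem[Fuk86]{Fuk86} D.~B. Fuks, {\em Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

\bibitem[Get09]{Get09} E.~Getzler, {\em Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009).

\bibitem[Hen08]{Hen08} A.~Henriques, {\em Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008), arXiv:math/0603563.

\bibitem[Hin97]{Hin97} V.~Hinich, {\em Descent of Deligne groupoids}, Internat. Math. Res. Notices (1997), no. 5.

\bibitem[Hur24]{Hur24} S.~Hurder, {\em Rigid secondary characteristic classes}, arXiv:2403.09371.

\bibitem[Mey06]{Mey06} R.~Meyer, {\em Combable groups have group cohomology of polynomial growth}, Q. J. Math. 57 (2006).

\bibitem[Mil83]{Mil83} J.~Milnor, {\em On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983).

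\bibitem[Neu04]{Neu04} W.~D. Neumann, {\em Extended Bloch group and the Cheeger-Chern-Simons class}, Geom. Topol. 8 (2004).

\bibitem[RW24]{RW24} C.~L. Rogers and J.~Wolfson, {\em Lie's third theorem for Lie $\infty$-algebras}, arXiv:2409.08957.

\bibitem[SS15]{SS15} P.~\v Severa and M.~\v Sira\v n, {\em Integration of differential graded manifolds}, arXiv:1506.04898.

\bibitem[Sul77]{Sul77} D.~Sullivan, {\em Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Sus84]{Sus84} A.~Suslin, {\em On the $K$-theory of local fields}, J. Pure Appl. Algebra 34 (1984).

\bibitem[Thu74]{Thu74} W.~Thurston, {\em Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem[vE53]{vE53} W.~T. van Est, {\em Group cohomology and Lie algebra cohomology in Lie groups I, II}, Indag. Math. 15 (1953); {\em Une application d'une m\'ethode de Cartan-Leray}, Indag. Math. 17 (1955).

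\bibitem[vED26]{vED26} {\em The van Est isomorphism for diffeomorphism groups as homotopy descent}, arXiv:2612.10479.

\end{thebibliography}

\end{document}
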